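# Chaotic time series: prediction by sums of short delay functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The delay embedding theorems reduce the prediction of a chaotic time series to the identification of one function of $m>2D$ past samples, where $D$ is the dimension of the attractor. We show that, for almost every measurement function, this function splits. It equals a continuous function of the $\lfloor D\rfloor+1$ newest samples plus a continuous function of the $\lfloor D\rfloor+1$ oldest ones. The identity holds at every point of the attractor and needs no extra delays.

For a smooth system in dimension $d$, the predictor is also a sum of $d+1$ functions of $d+1$ consecutive samples, each as smooth as the system. When $D<d$, functions of $d$ samples suffice. Lower bounds show that these numbers are optimal for a broad class of fractal attractors. The exponent in the parameter count of global polynomials and regular grids is thereby roughly halved.

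## 1 Introduction

Lillekjendlie, Kugiumtzis and Christophersen [6] compare methods for predicting chaotic time series by the number of samples and parameters they need. All these methods rest on the theorems of Takens [16] and of Sauer, Yorke and Casdagli [10]. If the attractor has box dimension $D$ and $m>2D$, then typically

$$x_{k+1}=f(x_k,\ldots,x_{k-m+1})$$

for some function $f$. No structure is claimed for $f$. A polynomial model of degree $p$ therefore has $\binom{p+m}{m}$ parameters, and a regular grid grows exponentially with $m$. In [6], these are among the main objections to methods with a fixed basis.

Later work has reduced the number of variables by allowing exceptional states. Schroer, Sauer, Ott and Yorke [11] conjectured that more than $D$ delays suffice for prediction with probability one, and Barański, Gutman and Śpiewak [2, 3] proved this. Śpiewak [13] added pointwise Lipschitz bounds at almost every state. With so few delays the reconstructed attractor may intersect itself, and prediction fails at the intersections. For prediction at all states, the best result we know of still uses one function of more than $2D$ variables [3].

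Here we obtain the small number of variables and validity at all states together. Put $q=\lfloor D\rfloor+1$ and $m=\lfloor 2D\rfloor+1$. For almost every measurement function there are continuous functions $\phi$ and $\psi$ such that, on every orbit in the attractor,

$$x_{k+1}=\phi(x_k,\ldots,x_{k-q+1})+\psi(x_{k-m+q},\ldots,x_{k-m+1}). \tag{1}$$

With more terms, the summands can be made as smooth as the system.

Additive models in embedding space have been used as a modelling assumption [1]. The Kolmogorov–Arnold theorem has also been applied in delay coordinates [12], but it requires an inner layer of irregular functions that mixes all the delays. In (1) the arguments are the samples themselves.

Our tools have several sources. The perturbation method is that of [10]. Representation by sums of given functions was studied by Sternfeld [14, 15] and by Marshall and O'Farrell [7], and both the peeling procedure and the duality argument used below are Sternfeld's. The new steps are a count of the self-intersections of several short delay vectors at once, which shows that the peeling terminates, and a version of the peeling that preserves smoothness. We consider only invertible systems without noise.

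Section 2 gives the notation and two elementary lemmas, and section 3 states the representation theorems. Self-intersections are analysed in section 4, and the predictors are constructed in section 5. Section 6 contains the lower bounds, and section 7 compares the results with earlier ones.

## 2 Notation and mathematical background

Let $A\subset\mathbb R^\ell$ be compact with upper box dimension $D$, and let $T:A\to A$ be a bi-Lipschitz bijection with inverse $S$. Hausdorff dimension is written $\dim_H$. We use the standard bound $\dim_H A^k\le kD$.

An orbit $u_k=T^ku_0$ and a measurement function $h$ give the series $x_k=h(u_k)$. Thus $x_{k-j}=h(S^ju_k)$ and $x_{k+1}=h(Tu_k)$.

Fix a memory length $m$. A *block* is a non-empty set of lags $W_i\subset\{0,\ldots,m-1\}$, and its delay vector is

$$H_i(u)=\big(h(S^ju)\big)_{j\in W_i}.$$

Given blocks $W_0,\ldots,W_{n-1}$, we seek representations

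$$F=\sum_{i=0}^{n-1}\phi_i\circ H_i\quad\text{on }A. \tag{2}$$

The choice $F=h\circ T$ gives a one-step predictor, and $F=h\circ T^l$ gives a direct $l$-step predictor.

Let $Q$ be the set of points of $A$ with period less than $m$. There are two settings.

- **Lipschitz case.** The measurement function is Lipschitz and $Q$ is finite.
- **Smooth case.** The set $A$ lies in a smooth $d$-dimensional submanifold $M\subset\mathbb R^\ell$, which may be an open set. The map $T$ is a $C^r$ diffeomorphism of $M$ and $h$ is $C^r$, where $2\le r\le\infty$. The set $Q$ is finite, and $DT^p(u)$ has distinct eigenvalues at each $u\in Q$ of least period $p$.

For $m=2d+1$, the latter are Takens' conditions on periodic points.

As in [10], a statement holds for *almost every* $h$ if, for all sufficiently large $K$ and every $h_0$ in the relevant class, it holds for $h=h_0+P$ for Lebesgue almost every polynomial $P$ of degree at most $K$. We often use Hermite interpolation: a polynomial of degree less than $J(R+1)$ can have any prescribed derivatives of orders $0,\ldots,R$ at $J$ distinct points.

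**Lemma 1.** *Let $X$ be a $\sigma$-compact subset of a Euclidean space. Let $G(x,P)=g(x)+\Lambda(x)P\in\mathbb R^E$, where $g$ and $\Lambda$ are locally Lipschitz and each linear map $\Lambda(x)$ is onto. Let $Y\subset\mathbb R^E$ be a real algebraic set of codimension greater than $\dim_HX$. Then for almost every $P$, there is no $x\in X$ with $G(x,P)\in Y$.*

*Proof.* Cover $X$ by countably many compact pieces, on each of which a fixed $E\times E$ submatrix of $\Lambda$ is invertible. Split the coefficients accordingly as $P=(P',P'')$. For fixed $P''$, the equation $G(x,P)=y$ determines $P'$ as a locally Lipschitz function of $(x,y)$.

Since $Y$ is a finite union of submanifolds, $\dim_H(X\times Y)<E$. The exceptional $P'$ therefore form a null set. The set of all exceptional $P$ is $\sigma$-compact, so Fubini's theorem applies. ∎

The second lemma concerns adjacent minors (cf. [5]).

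**Lemma 2.** *Let $I\subset\{0,\ldots,m-d\}$. The set of $(\xi_0,\ldots,\xi_{m-1})\in(\mathbb R^d)^m$ such that $\det(\xi_i,\ldots,\xi_{i+d-1})=0$ for all $i\in I$ has codimension at least $|I|$.*

*Proof.* It suffices to treat the complex solution set, which is a cone. Consider the $|I|$-dimensional subspace

$$\xi_j=(c_j,c_{j-1},\ldots,c_{j-d+1}),\qquad c_i=0\ \text{ for } i\notin I.$$

If $i$ is the least index with $c_i\ne0$, then the matrix with rows $\xi_i,\ldots,\xi_{i+d-1}$ is triangular, with determinant $c_i^d\neq0$. So the subspace meets the cone only at the origin. The projective dimension theorem gives the claim. ∎

## 3 Additive predictors

### 3.1 Continuous predictors

**Theorem 1.** *In the Lipschitz case, suppose that*

$$|W_i|>D\ \text{ for every } i,\qquad |W_0\cup\cdots\cup W_{n-1}|>2D.$$

*Then for almost every $h$, every continuous $F:A\to\mathbb R$ has a representation (2) with continuous $\phi_i$. One can achieve $\sup|\phi_i|\le C\sup|F|$, where $C$ depends only on $D$ and the blocks.*

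With $q=\lfloor D\rfloor+1$ and $m=\lfloor2D\rfloor+1$, we have $m=2q-1$ or $m=2q$. The first $q$ and the last $q$ lags therefore cover all $m$ lags, and (1) follows.

As an example, let $2<D<5/2$, a range that contains the usual estimates for the Lorenz attractor. The embedding theorem asks for a function of five variables, whereas Theorem 1 gives

$$x_{k+1}=\phi(x_k,x_{k-1},x_{k-2})+\psi(x_{k-2},x_{k-3},x_{k-4}).$$

### 3.2 Smooth predictors

In the smooth case we use the sliding blocks

$$W_i=\{i,\ldots,i+q-1\},\qquad 0\le i<n,\qquad m=q+n-1.$$

**Theorem 2.** *In the smooth case, suppose that $q\ge d$, $q>D$, $n>D$ and $m>2D$. Then for almost every $h$, every $F\in C^r(M)$ has a representation (2) with compactly supported $\phi_i\in C^r(\mathbb R^q)$. The identity holds on a neighbourhood of $A$ in $M$.*

The choice $q=n=d+1$ is always allowed, even if $A=M$. With the $2d+1$ delays of Takens' theorem, it gives

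$$x_{k+1}=\sum_{i=0}^{d}\phi_i(x_{k-i},\ldots,x_{k-i-d}). \tag{3}$$

If $D<d$, one may take $q=d$ and $n=d+1$, and often a smaller $n$. For a planar map with $D<3/2$, two smooth functions of two variables suffice:

$$x_{k+1}=\phi_0(x_k,x_{k-1})+\phi_1(x_{k-1},x_{k-2}).$$

## 4 Self-intersections of short delay vectors

In this section we assume the hypotheses of either theorem, and put $q=\min_i|W_i|$.

Two distinct points $u,v\in A$ are *$i$-partners* if $H_i(u)=H_i(v)$. In the smooth case, $u$ is *$i$-singular* if the $d$ covectors $D(h\circ S^j)(u)$, $i\le j<i+d$, are linearly dependent. In the Lipschitz case no point is called singular. Let $t(u)$ be the number of blocks for which $u$ is singular.

### 4.1 Counting coincidences

For a finite set $\Omega\subset A$, define its *defect* by

$$\delta(\Omega)=|\Omega|-|h(\Omega)|.$$

Call a point of $\Omega$ *tied* if $h$ takes the same value at another point of $\Omega$. A level set with $c\ge2$ points contributes $c-1\ge c/2$ to the defect, so

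$$\delta(\Omega)\ge\tfrac12\,(\text{number of tied points of }\Omega). \tag{4}$$

The next lemma says that each orbit can account for at most $D$ coincidences.

**Lemma 3.** *Fix $L$. The following statements hold for almost every $h$.*

*(i) No point of $Q$ has a partner or is singular.*

*(ii) Let $w_1,\ldots,w_k\in A\setminus Q$ lie on different orbits, where $k\le L$. Let $\Omega$ consist of at most $L$ points on these orbits. Then*

$$\delta(\Omega)+\sum_{a=1}^k t(w_a)\le kD. \tag{5}$$

*Proof.* (i) Almost every $h$ is injective on the finite invariant set $Q$, so no two points of $Q$ are partners.

Let $u\in Q$ and $v\in A\setminus Q$. The points $S^jv$, $j\in W_i$, are distinct and lie outside $Q$. Hence $P\mapsto H_i(v)-H_i(u)$ is onto. Since $|W_i|>D$, Lemma 1 with $X=A\setminus Q$ and $Y=\{0\}$ excludes such partners.

For singularity it suffices to treat the block $i=0$, because $Q$ is invariant. Let $u\in Q$ have least period $p$. Put $B=DS^p(u)$ and $\xi_j=D(h\circ S^j)(u)$. Then $\xi_{j+p}=\xi_jB$, and $\xi_0,\ldots,\xi_{p-1}$ can be prescribed freely through $P$.

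As $B$ has distinct eigenvalues, there is a covector $\eta$ such that $\eta,\eta B,\ldots,\eta B^{d-1}$ is a basis. For $0\le j<p$, let $c_j$ count the integers in $\{0,\ldots,d-1\}$ that are congruent to $j$ modulo $p$, and prescribe

$$\xi_j=\eta B^{c_0+\cdots+c_{j-1}}.$$

Then $\xi_0,\ldots,\xi_{d-1}$ is a permutation of that basis. Their determinant is thus a non-zero polynomial in $P$, and it vanishes only on a null set.

(ii) Fix $k$, an index set $J\subset\{1,\ldots,k\}\times\mathbb Z$ with $|J|\le L$, sets of blocks $I_1,\ldots,I_k$, and an integer $\delta\ge0$, such that

$$\delta+\sum_a|I_a|>kD.$$

There are countably many such choices. In the Lipschitz case the $I_a$ are empty.

Let $X$ consist of the $(w_1,\ldots,w_k)\in(A\setminus Q)^k$ for which

- the points $S^lw_a$, $(a,l)\in J$, are distinct, and
- the $km$ points $S^jw_a$, $0\le j<m$, are distinct.

This set is relatively open in $A^k$, and $\dim_HX\le kD$. In the smooth case, split it into countably many pieces on which each $w_a$ stays in one chart.

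Let $G$ list the values $h(S^lw_a)$, $(a,l)\in J$. In the smooth case, let it also list the covectors $D(h\circ S^j)(w_a)$, $0\le j<m$. The map $G$ is locally Lipschitz in $w$, where we use $r\ge2$. By Hermite interpolation it is onto as a function of $P$.

The condition that the values have defect at least $\delta$ defines a finite union of subspaces of codimension $\delta$. By Lemma 2, the condition that $w_a$ is singular for all blocks in $I_a$ has codimension at least $|I_a|$. These conditions involve separate coordinates of $G$, so the codimensions add up to more than $kD$. Lemma 1 excludes the configuration. Every violation of (5) is a configuration of this kind. ∎

From now on, put

$$N=1+\left\lfloor\frac{2mDq}{q-D}\right\rfloor,\qquad L=m(N+1),$$

and fix an $h$ for which Lemma 3 holds.

### 4.2 Clusters and peeling

Join two points of $A$ by an edge if they are partners for some block. The connected components of this graph are called *clusters*.

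**Lemma 4.** *Every cluster has at most $N$ points.*

*Proof.* Otherwise there is a connected set $Z$ of exactly $N+1$ points. It avoids $Q$, by Lemma 3(i). Let it meet $k$ orbits, and put $\Omega=\bigcup_{j<m}S^jZ$.

Since $Z$ is connected, its orbits can be ordered so that each one after the first contains a point $u\in Z$ with an $i$-partner in $Z$ on an earlier orbit, for some $i$. The points $S^ju$, $j\in W_i$, are distinct, and their values already occur on the earlier orbit. Therefore $\delta(\Omega)\ge(k-1)q$. Together with (5), this gives

$$k\le \frac{q}{q-D}.$$

On the other hand, every $u\in Z$ has a partner in $Z$, so $S^{j(u)}u$ is tied in $\Omega$ for some $j(u)<m$. The map $u\mapsto S^{j(u)}u$ is at most $m$-to-one. By (4) and (5),

$$\frac{N+1}{2m}\le\delta(\Omega)\le kD\le\frac{Dq}{q-D}.$$

This contradicts the choice of $N$. ∎

Call a point $u$ of a set $Z\subset A$ *blocked in $Z$* if, for every $i$, it is $i$-singular or has an $i$-partner in $Z$. Define

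$$B_0=A,\qquad B_{s+1}=\{u\in B_s: u\text{ is blocked in }B_s\}.$$

Each step removes the points that some block can distinguish from all the other remaining points.

**Lemma 5.** *The set $B_N$ is empty.*

*Proof.* The procedure acts on each cluster separately. By Lemma 4, it suffices to show that a non-empty subset $Z$ of a cluster cannot have all its points blocked in $Z$.

Suppose that it does. Then $Z$ avoids $Q$. Choose one point $w_a\in Z$ on each of the $k$ orbits that meet $Z$, and put $\Omega=\bigcup_{j<m}S^jZ$. If $w_a$ has an $i$-partner in $Z$, then $S^jw_a$ is tied in $\Omega$ for every $j\in W_i$.

In the Lipschitz case, this happens for all $i$. Each orbit therefore carries more than $2D$ tied points. By (4), $\delta(\Omega)>kD$, contrary to (5).

In the smooth case, write $t_a=t(w_a)$. If $t_a=n$, the orbit contributes at least $n>D$ to the left side of (5). If $t_a<n$, the other $n-t_a$ sliding blocks cover at least $q+n-t_a-1=m-t_a$ lags. By (4), the orbit then contributes at least

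$$t_a+\frac{m-t_a}{2}\ge\frac m2>D.$$

Summing over the orbits again contradicts (5). ∎

## 5 Constructing the predictors

### 5.1 The continuous case

*Proof of Theorem 1.* Consider the operator

$$\Sigma:\prod_iC(H_i(A))\to C(A),\qquad \Sigma(\phi_0,\ldots,\phi_{n-1})=\sum_i\phi_i\circ H_i,$$

with the maximum norm on the product. Its adjoint sends a signed measure $\mu$ to the image measures $(H_i)_*\mu$. We prove, in total variation norm, that

$$\|\mu\|\le(n+1)^N\,b,\qquad\text{where } b=\sum_i\|(H_i)_*\mu\|. \tag{6}$$

By duality [9, Theorem 4.13], this implies that $\Sigma$ is onto, with the norm bound $C=2(n+1)^N$. Tietze's theorem then extends each $\phi_i$ to the whole space.

If $B_s$ is $\sigma$-compact, so is the set of pairs of $i$-partners in $B_s$, and so is its projection. By induction all $B_s$ are $\sigma$-compact. Hence the set $G_{s,i}$ of points of $B_s$ with no $i$-partner in $B_s$ is Borel.

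Let $E^+$ and $E^-$ be disjoint compact subsets of $G_{s,i}$. Their images under $H_i$ are disjoint, and no other point of $B_s$ is mapped into them. Consequently

$$\mu(E^+)-\mu(E^-)\le\|(H_i)_*(\mu|_{B_s})\|.$$

Take the supremum over $E^\pm$, and write $a_s=|\mu|(A\setminus B_s)$. This gives

$$|\mu|(G_{s,i})\le\|(H_i)_*\mu\|+a_s.$$

The sets $G_{s,i}$, $0\le i<n$, cover $B_s\setminus B_{s+1}$, so $a_{s+1}\le(n+1)a_s+b$. We have $a_0=0$, and $a_N=\|\mu\|$ by Lemma 5. This proves (6). ∎

### 5.2 The smooth case

Here the predictor is built directly, by undoing the peeling one layer at a time.

*Proof of Theorem 2.* **Step 1: every $B_s$ is compact.** Assume this for $B_s$, let $u^\nu\in B_{s+1}$ converge to $u$, and fix $i$. If infinitely many $u^\nu$ are $i$-singular, then so is $u$.

Otherwise, along a subsequence, the $u^\nu$ have $i$-partners in $B_s$ that converge to some $v\in B_s$. If $v\ne u$, it is an $i$-partner of $u$. If $v=u$, then $H_i$ is not injective near $u$, so $u$ is $i$-singular by the inverse function theorem. In all cases $u$ is blocked in $B_s$.

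**Step 2: local representation.** Let $u\in B_s\setminus B_{s+1}$. For some $i$, the point $u$ is not $i$-singular and has no $i$-partner in $B_s$. We find a neighbourhood $U'$ of $u$ in $M$ with the following property: every $C^r$ function $g$ with compact support in $U'$ equals some $\phi\circ H_i$ on a neighbourhood of $B_s$.

The first $d$ components of $H_i$ form a $C^r$ chart on an open set $U\ni u$. Inverting this chart gives a $C^r$ map $\pi:O\to U$, defined on an open set $O\supset H_i(U)$ in $\mathbb R^q$, such that $\pi\circ H_i$ is the identity on $U$.

The compact set $H_i(B_s\setminus U)$ does not contain $H_i(u)$. So there is a smooth function $\chi$ that equals one on an open set $O'\ni H_i(u)$, and whose support is compact, contained in $O$ and disjoint from $H_i(B_s\setminus U)$. Put

$$U'=U\cap H_i^{-1}(O'),\qquad \phi=\chi\cdot(g\circ\pi),$$

with $\phi$ extended by zero. On $U$ we have $\phi\circ H_i=g$. On the open set where $H_i\notin\operatorname{supp}\chi$, both $\phi\circ H_i$ and $g$ vanish. These two open sets cover $B_s$.

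**Step 3: downward induction.** We claim that, for each $s$, some sum $\sum_i\phi_i\circ H_i$ with compactly supported $C^r$ functions $\phi_i$ equals $F$ near $B_s$. For $s=N$ this is vacuous, by Lemma 5.

Assume the claim for $s+1$. The remainder $F'=F-\sum_i\phi_i\circ H_i$ then vanishes on an open set $V\supset B_{s+1}$. Cover the compact set $B_s\setminus V$ by finitely many of the sets $U'$ from Step 2. Choose smooth functions $\rho_a$, compactly supported in these sets, whose sum is one near $B_s\setminus V$. Then

$$F'=\sum_a\rho_aF'\quad\text{near }B_s.$$

By Step 2, each $\rho_aF'$ agrees near $B_s$ with a $C^r$ function of one block. Adding these functions to the corresponding $\phi_i$ proves the claim for $s$. The case $s=0$ is the theorem. ∎

## 6 How short can the blocks be?

The next result allows any memory length and any number of terms.

**Theorem 3.** *Fix $m$, and suppose that $A$ has finitely many points of period at most $m$.*

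*(a) Let $1\le b<\dim_HA$. For almost every $h$, some continuous function on $A$ is not a sum of continuous functions of blocks with at most $b$ lags.*

*(b) Let $W$ be a block with $|W|<2\dim_HA$. For every Lipschitz $h_0$ and all large $K$, the following holds for a set of $P$ of positive measure: the value $x_{k+1}$ is not a function of $(x_{k-j})_{j\in W}$.*

*(c) Let $T$ and $h$ be $C^\infty$ on $M$, with $d\geq2$ and $\dim_HA>d-1$. For almost every $h$, the function $h\circ T$ on $A$ is not a sum of $C^\infty$ functions of blocks with at most $d-1$ lags. If $A$ has interior in $M$, then $h\circ T$ is not even an $L^1$ limit, with respect to volume, of sums of continuous functions of such blocks.*

Parts (a) and (b) use the energy method of projection theory [8]; related bounds for a single short block are in [4]. Part (c) counts Taylor coefficients, an idea going back to Hilbert and Ostrowski (see [17]).

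*Proof.* By Frostman's lemma [8], for $0<s<\dim_HA$ there is a probability measure $\nu$ on $A$ with finite $s$-energy,

$$\iint|u-v|^{-s}\,d\nu(u)\,d\nu(v)<\infty.$$

It has no atoms and vanishes on sets of dimension less than $s$.

Give the coefficients of $P$ a standard Gaussian distribution. Let $U_1,\ldots,U_J$ be disjoint compact sets, and let $y_j\ne y_j'$ lie in $U_j$. For large $K$, the vector

$$\Big(P(y_j),\ \frac{P(y_j)-P(y'_j)}{|y_j-y'_j|}\Big)_{j\le J} \tag{7}$$

has covariance bounded below, uniformly in the points. Indeed, adjoin the directional derivatives as limits of the difference quotients. This gives a compact family of systems of linear functionals, and each system is independent by Hermite interpolation.

(a) Take $s=b$. Restrict $\nu$ to a small compact set $U$ of positive measure whose images $S^jU$, $0\le j<m$, are disjoint, and normalise it. By (7), each block with $|W_i|\le b$ satisfies

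$$\Pr\big(|H_i(u)-H_i(v)|\le\varepsilon\big)\le C\varepsilon^{|W_i|}|u-v|^{-b},\qquad u,v\in U.$$

Let $E\subset U$ be Borel. Convolve $(H_i)_*(\nu|_E)$ with the uniform distribution on a ball of radius $\varepsilon$, and let $\varepsilon\to0$. By Fatou's lemma, this measure almost surely has a density $\rho_{i,E}$, and

$$\mathbb E\|\rho_{i,E}\|_2^2\le C\iint_{E\times E}|u-v|^{-b}\,d\nu\,d\nu.$$

Take finite partitions of $U$ with mesh tending to zero. For each partition, put $\eta=\sum_i\sum_E\|\rho_{i,E}\|_2^2$, where $i$ runs over all these blocks. Since the energy is finite, $\mathbb E\eta\to0$. Hence $\liminf\eta=0$ for almost every $h$.

Fix such an $h$. Averaging over random signs shows that, for each partition, some choice of signs gives

$$\sum_i\Big\|\sum_E\pm\rho_{i,E}\Big\|_2^2\le\eta.$$

The measure $\mu=\sum_E\pm\nu|_E$ has norm one. By the Cauchy–Schwarz inequality, $\|(H_i)_*\mu\|\le C_h\sqrt\eta$. The adjoint of $\Sigma$ is therefore not bounded below, so $\Sigma$ is not onto.

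(b) Put $w=|W|$ and take $s=w/2$. Choose small compact sets $U,V$ of positive $\nu$-measure such that the $2m+2$ sets $S^jU$, $S^jV$, $-1\le j<m$, are disjoint. On $U\times V$, define

$$G(u,v)=\big(h(S^ju)-h(S^jv)\big)_{j\in W},\qquad \Gamma(u,v)=h(Tu)-h(Tv),$$

and let

$$Z_\varepsilon=\varepsilon^{-w}(\nu\times\nu)\{(u,v)\in U\times V:\ |G|\le\varepsilon,\ \Gamma\ge1\}.$$

The Gaussian vector $(G,\Gamma)$ has bounded mean, and its covariance is bounded above and below. Hence $\mathbb EZ_\varepsilon\ge c>0$ for $\varepsilon\le1$.

By (7), the probability that $|G|\le\varepsilon$ at both $(u,v)$ and $(u',v')$ is at most

$$C\varepsilon^{2w}\max(|u-u'|,|v-v'|)^{-w}\le C\varepsilon^{2w}|u-u'|^{-w/2}|v-v'|^{-w/2}.$$

Thus $\mathbb EZ_\varepsilon^2\le C$, and so $\Pr(Z_\varepsilon>0)\ge c^2/C$. Let $\varepsilon\to0$ and use compactness. With positive probability, some pair has $G=0$ and $\Gamma\ge1$. These two states have the same delayed values and different next values.

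(c) There are fewer than $2^m$ blocks. Choose $R$ with

$$2^m\binom{R+d-1}{d-1}<\binom{R+d}{d}.$$

Let $E_u$ be the space of $R$-jets (Taylor polynomials of order $R$) at $u$ of the smooth sums in question. It is spanned by the jets of the monomials of degree at most $R$ in the components of a single $H_i$. By the choice of $R$, it is a proper subspace of the space of all $R$-jets.

The space $E_u$ depends on $h$ only through its jets at $S^ju$, $0\le j<m$. If $u$ does not have period at most $m$, the jet of $h$ at $Tu$ can be prescribed independently of these. So the jet of $h\circ T$ at $u$ almost surely lies outside $E_u$. Take $d-1<s<\dim_HA$. By Fubini's theorem, for almost every $h$ this holds at $\nu$-almost every $u$.

Suppose that a smooth representation existed. Then $g=h\circ T-\sum_i\phi_i\circ H_i$ would vanish on $A$ and have a non-zero $R$-jet at $\nu$-almost every point. At each such point, in a chart, some derivative $\partial^\gamma g$ vanishes and has non-zero gradient. These points therefore lie in countably many hypersurfaces, which are $\nu$-null. This is a contradiction.

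If $A$ has interior, use volume on the interior in place of $\nu$. On the open subset of the interior where $\dim E_u$ is maximal, the spaces $E_u$ form a smooth vector bundle. Choose a point $u_0$ there at which the jet of $h\circ T$ is outside $E_{u_0}$. A suitable local section of the annihilator bundle is a linear differential operator $\mathcal L$ that kills every smooth sum and satisfies $\mathcal L(h\circ T)(u_0)\ne0$.

In the sense of distributions, $\mathcal L$ also kills every $L^1$ limit of smooth sums. Sums of continuous functions are uniform limits of smooth sums, so the last claim follows. ∎

## 7 Discussion and comparisons

Table 1 compares the results by the number of variables in the functions that must be identified.

| Result | Variables per function | Terms | Valid at | Regularity |
|---|---|---|---|---|
| Takens [16] | $2d+1$ | 1 | all states | $C^r$ |
| [10], [3] | $\lfloor2D\rfloor+1$ | 1 | all states | continuous |
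| [2], [3] | $\lfloor D\rfloor+1$ | 1 | almost all states | continuous on a set of full measure |
| Theorem 1 | $\lfloor D\rfloor+1$ | 2 | all states | continuous |
| Theorem 2 | $d+1$, or $d$ if $D<d$ | $d+1$ | all states | $C^r$ |

Table 1: Representations of the predictor. The results of [3] also cover non-invertible maps and need no condition on periodic points, and the almost sure results hold with the dimension of a measure in place of $D$.

**Sharpness.** Suppose that $\dim_HA=D>1/2$ and that $2D$ is not an integer. By Theorem 3(b), none of the three numbers in (1) can be reduced. Fewer delays in total, two shorter blocks, or a single block of $q$ lags would each use fewer than $2D$ lags. By Theorem 3(a), the general statement of Theorem 1 also fails for shorter blocks, however many terms are allowed.

If $d-1<\dim_HA\le D<d$, then Theorems 2 and 3(c) show that the least block length for a $C^\infty$ predictor is exactly $d$. When $A=M$, the least block length for continuous or smooth predictors with arbitrarily many terms is $d$ or $d+1$. We have not determined which.

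**Number of parameters.** Let $r$ be finite in Theorem 2. By Jackson's theorem, each $\phi_i$ is within $Cp^{-r}$ of a polynomial of degree $p$ on a cube containing $H_i(A)$. Hence a model with at most

$$n_{\rm par}=n\binom{p+q}{q}$$

coefficients has uniform prediction error $O(n_{\rm par}^{-r/q})$. The corresponding guarantee for the full polynomial model is $O(n_{\rm par}^{-r/m})$. On a manifold, the exponent thus improves from $r/(2d+1)$ to $r/(d+1)$, and for $D<d$ it is $r/d$.

Spline models on regular grids gain in the same way. For $d=4$ and ten nodes per axis, (3) uses $5\cdot10^5$ nodes instead of $10^9$. The constants in these error bounds depend on the system and on $h$, and we have not estimated them.

The basis in these models is fixed before any data are seen, and the coefficients enter linearly, so ordinary least squares applies. Methods that place basis functions on the observed attractor can have parameter counts governed by $D$ itself, and we do not claim faster rates than theirs.

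## 8 Conclusion

The number of delays needed for exact prediction and the number of delays that must interact are different quantities. More than $2D$ delays are needed in general, but for almost every measurement function only $\lfloor D\rfloor+1$ of them need to enter any one term, and two terms suffice. For smooth systems a similar splitting holds, with blocks of $d$ or $d+1$ delays and no loss of derivatives.

The reason is that short delay vectors do intersect themselves, but only in clusters of bounded size that can be resolved one point at a time. Extensions to non-invertible maps and to noisy measurements remain open.
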